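# A short proof of well-posedness and of the small viscosity limit for capillarity-driven Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matioc and Prokert proved that the planar one-phase Stokes flow driven by surface tension is well posed and smoothing in $H^s(\mathbb R)$ for $3/2<s<2$. They also proved that it is the limit of the two-phase flow, at rate $O(\mu^+)$, as the upper viscosity $\mu^+$ tends to zero. We give a short proof of these results from textbook tools. It treats all $s>3/2$ and all $\mu^+\ge0$ at once.

## 1. Introduction

### The problem and the theorem

We identify $\mathbb R^2$ with $\mathbb C$ and write $w=w_1+iw_2$. Let $f\in H^s=H^s(\mathbb R)$ be real, with $s>3/2$. Let $\Gamma$ be its graph, and let $\Omega^+$ and $\Omega^-$ be the regions above and below $\Gamma$. Put
$$\zeta(x)=x+if(x),\qquad \omega=|\zeta'|,\qquad \nu=i\zeta'/\omega,\qquad g=\zeta'/\omega-1 .$$
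Functions on $\Gamma$ are regarded as functions of $x$, and $[w]=w^+-w^-$ is the jump across $\Gamma$. The curvature $\kappa$ enters through the identity $\omega\kappa\nu=g'$, read in the sense of distributions.

Fix $\sigma>0$ and $\mu^-=\mu>0$. With the stress tensors $\mathbf T^\pm=-p^\pm I+\mu^\pm(\nabla v^\pm+(\nabla v^\pm)^\top)$, the problem is
$$
\begin{gathered}
\mu^\pm\Delta v^\pm=\nabla p^\pm,\quad \operatorname{div}v^\pm=0\ \text{ in }\Omega^\pm,\qquad (v^\pm,p^\pm)\to0\ \text{ at }\infty,\\
[v]=0,\quad \omega[\mathbf T]\nu=-\sigma g'\ \text{ on }\Gamma,
\end{gathered}\tag{1}
$$
$$\partial_tf=\omega\,v^-\!\cdot\nu,\qquad f(0)=f_0 .\tag{2}$$
For $\mu^+=0$ we mean the **one-phase problem**: there are no unknowns $v^+,p^+$, the condition $[v]=0$ is dropped, and $\mathbf T^+=0$.

As in [MP3], a solution on $[0,T)$ is required to have $f\in C([0,T),H^s)\cap C^1([0,T),H^{s-1})$ and, for each $t\in(0,T)$,
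$$v^\pm\in C^2(\Omega^\pm)\cap C^1(\overline{\Omega^\pm}),\qquad p^\pm\in C^1(\Omega^\pm)\cap C(\overline{\Omega^\pm}),\qquad v^\pm|_\Gamma\in H^2 .\tag{3}$$

**Theorem.** *Let $s>3/2$.*

*(i) For every $\mu^+\ge0$ and $f_0\in H^s$, problem (1)–(2) has a unique maximal solution. Denote its interface by $f(t;\mu^+,f_0)$ and its existence time by $T_+(\mu^+,f_0)$. The set*
$$\mathcal M=\{(t,\mu^+,f_0):0\le t<T_+(\mu^+,f_0)\}$$
*is open in $[0,\infty)^2\times H^s$, and $f:\mathcal M\to H^s$ is continuous. For fixed $\mu^+$ it is a semiflow.*

*(ii) For every $j\in\mathbb N$, the map $f:\mathcal M\cap\{t>0\}\to H^j$ is $C^\infty$. In particular, each solution is $C^\infty$ on $(0,T_+)\times\mathbb R$.*

*(iii) If $T_+<\infty$, then $\sup_{t<T_+}\|f(t)\|_{H^s}=\infty$.*

*(iv) Let $0<T<T_+(0,f_0)$. There are $\varepsilon,M>0$ such that for $0<\mu^+\le\varepsilon$ we have $T_+(\mu^+,f_0)>T$, and $h=f(\cdot\,;\mu^+,f_0)-f(\cdot\,;0,f_0)$ satisfies*
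$$\|h\|_{C([0,T],H^s)}+\|\partial_th\|_{C([0,T],H^{s-1})}\le M\mu^+ .$$

### Previous results

For $3/2<s<2$, the well-posedness, smoothing, continuation and limit statements are due to Matioc and Prokert. They treated equal viscosities in [MP1] and positive viscosities in [MP2]. The case $\mu^+=0$ and part (iv) are Theorems 1.1 and 1.2 of [MP3]. Earlier work on these flows includes [BD] and [GP].

I know of no other proof of these two theorems. The periodic two-phase result of Böhme and Matioc [BM] follows the same strategy. The energy method of Banihashemi and Nguyen [BN] concerns periodic layers of finite depth with smoother boundaries.

The proof in [MP3], including the parts it takes from [MP1] and [MP2], uses:

- estimates for a family of multilinear singular integrals on Lipschitz graphs;
- five Rellich identities for the Stokes system, and one from the Muskat problem;
- further arguments to transfer invertibility from $L^2$ to Sobolev spaces;
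- two operator identities to match the one-phase and two-phase formulations;
- localization and freezing of coefficients, to generate an analytic semigroup;
- Lunardi's theory of fully nonlinear parabolic equations [L].

### What is new

The contribution is a simpler proof, which uses no result of [MP1–MP3]. It rests on three observations.

1. **The only singular integral needed is the Hilbert transform.** The divided difference of $f$ lies in the algebra $H^{s-1/2}(\mathbb R^2)$. All other boundary operators are therefore Hilbert–Schmidt, although $\Gamma$ is unbounded. They also gain derivatives and depend smoothly on $f$ (Lemma 1).
2. **One integral equation covers all $\mu^+\ge0$.** Its solvability follows by integrating two closed complex one-forms along $\Gamma$ (Lemma 3).
3. **One Gårding inequality replaces the semigroup theory** (Lemma 5). Together with the implicit function theorem it gives existence, uniqueness, smoothing and the limit $\mu^+\to0$.

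The range $s\ge2$ and the joint smoothness in (ii) come at no extra cost. The auxiliary invertibility theorem of [MP3] for nondecaying $C^1$ graphs is neither needed nor reproved.

Several ideas are borrowed. The complex form of the Stokes equations and the Sherman–Lauricella potentials are classical; see [Ho] and [ASZ] for their use in interfacial flow. Writing a Cauchy integral as a Hilbert transform plus a smoothing remainder is familiar for smoother curves [BHL, Am]. Lemma 3 is a complex version of the Rellich method of [FKV, MP2, MP3]. The short-time existence argument follows [Ha], the parameter trick is from [An, ES], and the deduction of (iii) from smoothing follows [MP2].

## 2. Conventions and standard tools

All spaces and operators are considered over $\mathbb R$, and "smooth" means $C^\infty$. Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=\langle D\rangle$. We write $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ for the norm and scalar product of $H^\rho$, and $\|\cdot\|_\infty$ for the sup norm. The scalar product extends to $H^{\rho-1/2}\times H^{\rho+1/2}$. The Hilbert transform
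$$\mathcal H\beta(x)=\frac1\pi\,\mathrm{PV}\!\int\frac{\beta(y)}{x-y}\,dy$$
has symbol $-i\operatorname{sgn}\xi$. For $T>0$ put
$$X^\rho_T=C([0,T],H^\rho)\cap L^2(0,T;H^{\rho+1/2}),\qquad E^\rho_T=H^1(0,T;H^{\rho-1/2})\cap L^2(0,T;H^{\rho+1/2}).$$

Besides basic complex and functional analysis, we use two standard facts.

**(A)** [BCD, §2.8] Let $\rho>0$, and let $k:\mathbb R\to\mathbb C$ be smooth with $k(0)=0$. On $\mathbb R^n$,
$$\|vw\|_\rho\le C(\|v\|_\infty\|w\|_\rho+\|v\|_\rho\|w\|_\infty),\qquad \|k(w)\|_\rho\le C(k,\|w\|_\infty)\|w\|_\rho,$$
where $w$ is real in the second inequality.

**(B)** [T, Ch. III, Lemma 1.2] The space $E^\rho_T$ embeds continuously in $X^\rho_T$, and $\frac d{dt}\|h\|_\rho^2=2(\partial_th,h)_\rho$ for $h\in E_T^\rho$.

By (A), the spaces $H^\rho(\mathbb R^n)$ with $\rho>n/2$ and $X^\rho_T$ with $\rho>1/2$ are Banach algebras. On each of them, *the map $w\mapsto k(w)$ is smooth and bounded on bounded sets*. Indeed, (A) gives
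$$k(w+h)-k(w)-k'(w)h=h^2\int_0^1(1-\theta)k''(w+\theta h)\,d\theta=O(\|h\|^2).$$
So the derivative is multiplication by $k'(w)$, and smoothness follows by induction.

## 3. The kernel lemma

Let
$$S(x,y)=\frac{f(x)-f(y)}{x-y}=\int_0^1f'(\theta x+(1-\theta)y)\,d\theta .$$
For smooth $k:\mathbb R\to\mathbb C$ define
$$R_k(f)\beta(x)=\int_{\mathbb R}\partial_y\big(k(S(x,y))\big)\,\beta(y)\,dy .$$

**Lemma 1.** *Let $s>3/2$ and $0\le\rho\le1$. The map $f\mapsto R_k(f)$ is smooth, and bounded on bounded sets, from $H^s$ into the Hilbert–Schmidt operators $H^\rho\to H^{\rho+s-3/2}$. In particular, $R_k(f)$ is compact on $H^r$ for $0\le r\le s-1/2$.*

*Proof.* Let $f$ be a Schwartz function. Insert $f'(x)=\frac1{2\pi}\int i\chi\hat f(\chi)e^{i\chi x}d\chi$ in the formula for $S$ and substitute $(\xi,\eta)=(\theta\chi,(1-\theta)\chi)$. The Jacobian is $|\chi|$, so
$$|\hat S(\xi,\eta)|=2\pi|\hat f(\xi+\eta)|\,\mathbf 1_{\{\xi\eta>0\}} .$$
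Hence
$$\|S\|^2_{H^{s-1/2}(\mathbb R^2)}\le C\int\langle\chi\rangle^{2s-1}|\chi|\,|\hat f(\chi)|^2d\chi\le C\|f\|_s^2 .$$
By density this holds for all $f\in H^s$.

We may assume $k(0)=0$. Since $s-1/2>1$, the map $f\mapsto k(S)\in H^{s-1/2}(\mathbb R^2)$ is smooth and bounded on bounded sets. The operator $R_k(f)$ depends linearly on $k(S)$. Up to a constant factor, its Hilbert–Schmidt norm is
$$\big\|\langle\xi\rangle^{\rho+s-3/2}\,|\eta|\langle\eta\rangle^{-\rho}\,\widehat{k(S)}\big\|_{L^2(\mathbb R^2)}\le C\|k(S)\|_{H^{s-1/2}(\mathbb R^2)} .$$
For the last assertion take $\rho=\min(r,1)$. ∎

## 4. Reduction to an equation for $f$

Throughout this section, $f\in H^s$ with $s>3/2$.

### 4.1. Complex form of the Stokes equations

Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. A *pair* $(\phi,G)$ on an open set is a solution of
$$\bar\partial\phi=0,\qquad \bar\partial G=\partial\phi .$$
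With a pair we associate
$$U=\phi-\bar G,\qquad F=\phi+\bar G,\qquad p=-2\operatorname{Re}\partial\phi .\tag{4}$$

In a phase with $\mu^\pm>0$, set $U=2\mu^\pm v$. The Stokes equations then say that $\operatorname{Re}\partial U=0$ and that $\partial U-p$ is holomorphic. A pair satisfies $\partial U=2i\operatorname{Im}\partial\phi$, so it gives a Stokes flow. Conversely, every Stokes flow in $\Omega^\pm$ comes from a pair: let $2\phi$ be a primitive of $\partial U-p$, and put $G=\bar\phi-\bar U$. Under (3), this pair is $C^1$ up to $\Gamma$. Adding a constant to $\phi$ in this construction shifts $F$ by twice that constant.

From (4) we have $\partial F=-p$ and $\bar\partial F=-\bar\partial U$. So for $n\in\mathbb C$,
$$\mathbf Tn=-pn+(\bar\partial U)\bar n=(\partial F)n-(\bar\partial F)\bar n .$$
Taking $n=i\zeta'$ gives
$$\omega\,\mathbf T\nu=i\,(F\circ\zeta)' .\tag{5}$$

### 4.2. Pairs with prescribed jumps

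For $z\notin\Gamma$ define
$$\mathcal C\beta(z)=\frac1{2\pi i}\int\beta(y)\,\partial_y\log(\zeta(y)-z)\,dy,\qquad
\mathcal B\beta(z)=\frac1{2\pi i}\int\beta(y)\,\partial_y\frac{\overline{\zeta(y)-z}}{\zeta(y)-z}\,dy .$$
Let $R_C$ and $R_B$ be the operators $R_k(f)$ for $k(S)=\frac1{2\pi i}\log(1+iS)$ and $k(S)=\frac1{2\pi i}\frac{1-iS}{1+iS}$, respectively.

**Lemma 2.** *Let $\beta\in H^r$ with $r>1/2$. Then $(\mathcal C\beta,\mathcal B\beta)$ is a pair off $\Gamma$. Both functions extend continuously to $\overline{\Omega^\pm}$ and vanish at infinity. Their traces are*
$$(\mathcal C\beta)^\pm=\pm\tfrac12\beta+\tfrac i2\mathcal H\beta+R_C\beta,\qquad(\mathcal B\beta)^\pm=R_B\beta .\tag{6}$$
*If $f\in H^3$ and $\beta\in H^2$, their first derivatives also extend continuously and vanish at infinity.*

*Proof.* The equations of a pair follow by differentiating under the integral. Write $z=\zeta(x)+id$ with $d\in\mathbb R\setminus\{0\}$. Let $N(y)$ be either $\log(\zeta(y)-z)$ or $\overline{(\zeta(y)-z)}/(\zeta(y)-z)$. Since $f$ is Lipschitz, $|N'(y)|\le C/(|x-y|+|d|)$. Split
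$$\int\beta N'\,dy=\int_{|y-x|<1}(\beta(y)-\beta(x))N'\,dy+\int_{|y-x|>1}\beta N'\,dy+\beta(x)\big(N(x+1)-N(x-1)\big).$$

The function $\beta$ is Hölder continuous, lies in $L^2$, and vanishes at infinity. It follows that the first two terms are continuous in $(x,d)\in\mathbb R^2$ and vanish at infinity. For the first term this is dominated convergence. For the second, the kernel is continuous in $(x,d)$ with values in $L^2(dy)$, and tends weakly to $0$ at infinity.

The difference $N(x+1)-N(x-1)$ is bounded, is $O(1/|d|)$, and is continuous up to $d=0$ from either side. This proves continuity and decay.

At $d=0$ we have $\zeta(y)-z=(y-x)(1+iS(x,y))$, and $\partial_yS$ is locally integrable in $y$ because $f'$ is Hölder continuous. The factor $1+iS$ produces $R_C\beta$ and $R_B\beta$. The real factor $y-x$ matters only for the logarithm. There it contributes $-\pi\mathcal H\beta(x)$ to the first two terms, and $\pm i\pi\beta(x)$ to the third as $d\to\pm0$. This proves (6).

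Finally, integration by parts gives
$$\partial\mathcal C\beta=\bar\partial\mathcal B\beta=\mathcal C(\beta'/\zeta'),\qquad \partial\mathcal B\beta=\mathcal B(\beta'/\zeta')-\mathcal C(\beta'\overline{\zeta'}/\zeta'^2).$$
If $f\in H^3$ and $\beta\in H^2$, these densities lie in $H^1$, so the first part applies. ∎

For $a,b\in H^r$ with $r>1/2$, let $P(a,b)$ be the pair
$$\phi=\tfrac12\,\mathcal C(b+a),\qquad G=\tfrac12\,\mathcal B(b+a)+\tfrac12\,\mathcal C(\bar b-\bar a).$$
By (6), its traces satisfy
$$[U]=a,\qquad[F]=b,\qquad U^++U^-=Ka+i\mathcal Hb+Lb,\tag{7}$$
where
$$Ka=R_Ca+\overline{R_C\bar a}-\overline{R_Ba},\qquad Lb=R_Cb-\overline{R_C\bar b}-\overline{R_Bb}.$$
The operators $K$ and $L$ have all the properties stated in Lemma 1. Moreover, the traces of $P(a,b)$ depend continuously on $(a,b)$ in the $L^2$ norm. We use this to define them for all $a,b\in L^2$.

### 4.3. Invertibility

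**Lemma 3.** *(a) On each side of $\Gamma$, the traces of $P(a,b)$ satisfy $C^{-1}\|U\|_0\le\|F\|_0\le C\|U\|_0$.*

*(b) If $-1<\lambda\le1$, then $\|u\|_0\le C\|(1+\lambda K)u\|_0$ for all $u\in L^2$.*

*The constants depend only on a bound for $\|f'\|_\infty$ and, in (b), on $\lambda$.*

*Proof.* (a) For any pair, the one-forms
$$\phi^2\,dz\qquad\text{and}\qquad 2\phi G\,dz+\phi^2\,d\bar z$$
are closed. If $a,b\in C_c^\infty$, then $\phi,G=O(1/|z|)$, so by Stokes' theorem both forms have integral zero along either side of $\Gamma$. Since $\zeta'+\overline{\zeta'}=2$, we obtain
$$\int\phi^2\zeta'\,dx=0,\qquad\int\phi G\zeta'\,dx=-\int\phi^2\,dx .$$
By density, these identities hold for all $a,b\in L^2$. Take real parts and use $\bar U=\bar\phi-G$ and $\bar F=\bar\phi+G$. This gives
$$\|\phi_1\|_0^2-\|\phi_2\|_0^2=2\int f'\phi_1\phi_2\,dx,\tag{8}$$
$$2\|\phi_1\|_0^2=\operatorname{Re}\int\phi\bar U\zeta'\,dx,\qquad 2\|\phi_2\|_0^2=\operatorname{Re}\int\phi\bar F\zeta'\,dx .\tag{9}$$
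By (8), both $\|\phi_1\|_0$ and $\|\phi_2\|_0$ are comparable to $\|\phi\|_0$. Then (9) gives $\|\phi\|_0\le C\|U\|_0$ and $\|\phi\|_0\le C\|F\|_0$. Since $U+F=2\phi$, part (a) follows.

(b) Let $\|u\|_0=1$, $e=(1+\lambda K)u$ and $\epsilon=\|e\|_0$. We must bound $\epsilon$ from below, and may assume $\epsilon\le1$ and $\lambda\neq0$. By (7), the traces of $P(-2\lambda u,0)$ satisfy
$$F^+=F^-=:F,\qquad U^\pm=\ell_\pm u-e,\qquad\text{where }\ell_\pm=1\mp\lambda .$$
If $\lambda=1$, then (a) gives $\|2u-e\|_0\le C\|F\|_0\le C\epsilon$, and we are done.

If $|\lambda|<1$, the numbers $\ell_\pm$ are positive and distinct, and $\|F\|_0\le C$ by (a). Since $2\phi=U+F$, the first identity in (9) reads
$$\|U_2\|_0^2-\|F_1\|_0^2=J(U),\qquad J(U):=\int\big(2F_1U_1-\operatorname{Re}(F\bar U\zeta')\big)dx .$$
As $J$ is linear, we get for both signs
$$\ell_\pm\|u_2\|_0^2-\ell_\pm^{-1}\|F_1\|_0^2=J(u)+O(\epsilon).$$
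Subtracting the two equations gives $\|u_2\|_0^2+(\ell_+\ell_-)^{-1}\|F_1\|_0^2=O(\epsilon)$. Thus $2\phi^\pm=\ell_\pm u_1+iF_2+O(\sqrt\epsilon)$ in $L^2$, and (8) becomes
$$\ell_\pm\|u_1\|_0^2-\ell_\pm^{-1}\|F_2\|_0^2=2\int f'u_1F_2\,dx+O(\sqrt\epsilon).$$
Subtracting again gives $\|u_1\|_0^2=O(\sqrt\epsilon)$. Hence $1=\|u\|_0^2\le C\sqrt\epsilon$. ∎

By Lemmas 1 and 3 and the Fredholm alternative, $1+\lambda K$ is invertible on $H^r$ whenever $0\le r\le s-1/2$ and $-1<\lambda\le1$.

### 4.4. The velocity of the interface

For $\mu^+\ge0$ put
$$\lambda=\frac{\mu-\mu^+}{\mu+\mu^+}\in(-1,1],\qquad\gamma=\frac{\sigma}{2(\mu+\mu^+)} .$$
For $u\in H^r$ with $r>1/2$, consider the pair
$$P_u:=P\big(2(\mu^+-\mu)u,\ i\sigma g\big).$$
By (7), its traces satisfy $U^\pm=2\mu^\pm u$ if and only if
$$(1+\lambda K)u=\gamma\big(L(ig)-\mathcal Hg\big).$$
The unique solution of this equation is
$$u=\gamma\,(Q-\mathcal H)g,\qquad\text{where }\ Q\beta:=(1+\lambda K)^{-1}\big(L(i\beta)+\lambda K\mathcal H\beta\big).\tag{10}$$

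**Proposition 4.** *Let $\mu^+\ge0$. Problem (1) has at most one solution with the regularity (3), and its velocity on $\Gamma$ is given by (10). If $f\in H^3$, such a solution exists.*

*Proof. Uniqueness.* Take a solution, let $u\in H^2$ be its velocity on $\Gamma$, and represent it by a pair as in §4.1. If $\mu^+=0$, use the zero pair in $\Omega^+$. In all cases $U^\pm=2\mu^\pm u$ on $\Gamma$. By (1) and (5), $[F]-i\sigma g$ is constant, and we normalize this constant to zero.

Subtract $P_u$. The difference $(\phi_*,G_*)$ is continuous across $\Gamma$. By Morera's theorem, $\phi_*$ is entire, and then so is $G_*-\bar z\,\partial\phi_*$. Hence $U_*=\phi_*-\bar G_*$ is biharmonic in $\mathbb C$, and it vanishes at infinity. Its Fourier transform is supported at the origin, so it is a polynomial, and therefore zero.

Thus the solution has the same $U$ as $P_u$, which forces (10). This determines $v^\pm$, hence $\nabla p^\pm$, and hence $p^\pm$ by the decay condition.

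*Existence.* Let $f\in H^3$ and define $u$ by (10). Taking $s=3$ above shows that $g,u\in H^2$. By Lemma 2, $P_u$ gives Stokes flows that have the regularity (3), vanish at infinity, and have velocity $u$ on $\Gamma$.

If $\mu^+>0$, the stress condition follows from (5) and $[F]=i\sigma g$. If $\mu^+=0$, then $U^+=0$ on $\Gamma$, so $F^+=0$ on $\Gamma$ by Lemma 3(a). Hence $F^-=-i\sigma g$, and (5) gives $\omega\mathbf T^-\nu=\sigma g'$. ∎

By Proposition 4, every solution of (1)–(2) satisfies
$$\partial_tf=\Phi(\mu^+,f):=\operatorname{Im}\big((1-if')u\big),\qquad f(0)=f_0,\tag{11}$$
with $u$ given by (10). The map $\Phi$ commutes with translations in $x$, and its formula does not involve $s$. We omit $\mu^+$ when it is fixed.

Lemma 1 and the smoothness of operator inversion show that
$$(\mu^+,f)\mapsto Q\quad\text{is smooth from }[0,\infty)\times H^s\text{ to }\mathcal L(H^\rho,H^{\rho+s-3/2}),\qquad0\le\rho\le1 .\tag{12}$$
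Invertibility is an open condition, so $Q$ and $\Phi$ extend smoothly to an open neighbourhood of $[0,\infty)\times H^s$. Thus $\mu^+=0$ may be treated as an interior parameter value.

In particular, $Q$ is smooth with values in both $\mathcal L(H^{s-1})$ and $\mathcal L(H^{s-1/2})$. A smooth map induces a smooth map on continuous paths. So $Q$, acting pointwise in time, is a smooth function of $(\mu^+,f)\in[0,\infty)\times C([0,T],H^s)$ with values in $\mathcal L(X_T^{s-1})$. Finally, $g$ is a smooth function of $f'$ that vanishes at $f'=0$. By Section 2,
$$\Phi:[0,\infty)\times H^s\to H^{s-1}\quad\text{and}\quad\Phi:[0,\infty)\times X^s_T\to X^{s-1}_T\quad\text{are smooth.}\tag{13}$$

## 5. A Gårding inequality

**Lemma 5.** *Fix $\mu^+\ge0$, exponents $3/2<s<q\le s+1/2$, and a compact set $\mathcal K\subset H^s$. There are $c,C>0$ such that for all real $f\in\mathcal K\cap H^q$ and $h\in H^q$, we have $D\Phi(f)h\in H^{q-1}$ and*
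$$(D\Phi(f)h,h)_{q-1/2}\le-c\|h\|_q^2+C(1+\|f\|_q^2)\|h\|_s^2 .$$

*Proof.* Put $m=q-1$ and $r=s-1$, so that $1/2<r<m\le r+1/2$.

*Step 1: commutators.* We claim that
$$\|[\Lambda^m,b]w\|_0+\|\Lambda^m[\mathcal H,b]w\|_0+\|[\mathcal H,b]\Lambda^mw\|_0\le C\|b\|_m\|w\|_r .\tag{14}$$
In Fourier variables, the three operators have kernels $\hat b(\xi-\eta)\,k(\xi,\eta)$. Up to constant factors, $k$ is, respectively,
$$\langle\xi\rangle^m-\langle\eta\rangle^m,\qquad\langle\xi\rangle^m(\operatorname{sgn}\xi-\operatorname{sgn}\eta),\qquad\langle\eta\rangle^m(\operatorname{sgn}\xi-\operatorname{sgn}\eta).$$
If $|\xi-\eta|\ge|\eta|/2$, all three are $O(\langle\xi-\eta\rangle^m)$. Otherwise the last two vanish, and the first is bounded by
$$C|\xi-\eta|\langle\eta\rangle^{m-1}\le C\langle\xi-\eta\rangle^{m-r}\langle\eta\rangle^r .$$
Since $r>1/2$, we have $\|\hat w\|_{L^1}\le C\|w\|_r$ and $\|\langle\cdot\rangle^{m-r}\hat b\|_{L^1}\le C\|b\|_m$. Young's convolution inequality now gives (14).

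*Step 2: the principal part.* The derivative of $g$ in the direction $h$ is $nh'$, where $n=i\zeta'/\omega^3$. Note that $\operatorname{Im}((1-if')n)=1/\omega$. Differentiating (10) and (11) therefore gives
$$D\Phi(f)h=-\frac\gamma\omega\mathcal Hh'-u_1h'+\gamma\operatorname{Im}\big((1-if')W\big),\tag{15}$$
where
$$W=Q(nh')+(DQ(f)h)g-[\mathcal H,n]h' .$$
By (A) and (12), the functions $g$, $n-i$, $\omega^{-1}-1$ and $u$ have $H^r$ norms at most $C$ and $H^m$ norms at most $C\|f\|_q$.

Let $\rho=q-s+1/2$. Then $0<\rho\le1$, $\rho<m$ and $\rho+s-3/2=m$. Set
$$Z=\|h\|_{\rho+1}+(1+\|f\|_q)\|h\|_s .$$
Since $H^r$ is an algebra, $\|W\|_\infty\le C\|W\|_r\le C\|h\|_s$. By (12), (14) and (A),
$$\|W\|_m\le C\big(\|nh'\|_\rho+\|h\|_s\|g\|_\rho+\|f\|_q\|h\|_s\big)\le CZ .$$
So, by (A), the last term of (15) has $H^m$ norm at most $CZ$. Put $w=\Lambda^mh'$. Applying (14) to the other two terms gives
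$$\Big\|\Lambda^mD\Phi(f)h+\frac\gamma\omega\mathcal Hw+u_1w\Big\|_0\le CZ .$$

*Step 3: the sign.* Since $0\le\langle\xi\rangle-|\xi|\le1$, we have $\|\Lambda^qh-\mathcal Hw\|_0\le\|h\|_m\le Z$. Therefore
$$
\begin{aligned}
(D\Phi(f)h,h)_{q-1/2}&=(\Lambda^mD\Phi(f)h,\Lambda^qh)_0\\
&\le-\int\frac\gamma\omega|\Lambda^qh|^2dx-(u_1w,\mathcal Hw)_0+CZ\|h\|_q .
\end{aligned}
$$
Because $\mathcal H$ is skew-adjoint, (14) gives
$$2|(u_1w,\mathcal Hw)_0|=|([\mathcal H,u_1]\Lambda^mh',w)_0|\le CZ\|h\|_q .$$
The coefficient $\gamma/\omega$ is bounded below by a positive constant. Since $\rho+1<q$, we also have $\|h\|_{\rho+1}\le\epsilon\|h\|_q+C_\epsilon\|h\|_0$ for every $\epsilon>0$. The lemma follows by applying Young's inequality to $Z\|h\|_q$. ∎

**Corollary 6.** *Let $s>3/2$, $\mu^+\ge0$ and $T>0$. The smooth map*
$$\Psi:E^s_T\to L^2(0,T;H^{s-1/2})\times H^s,\qquad\Psi(f)=(\partial_tf-\Phi(f),\,f(0)),$$
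*has an invertible derivative at every $f\in E^s_T$.*

*Proof.* Smoothness follows from (B) and (13). For $0\le\theta\le1$ let
$$A_\theta=\theta D\Phi(f)-(1-\theta)\Lambda .$$
By (13), these operators are uniformly bounded from $X^s_T$ to $L^2(0,T;H^{s-1/2})$.

Let $h\in E^s_T$ and $e=\partial_th-A_\theta h$. Apply Lemma 5 with $q=s+1/2$ and $\mathcal K=f([0,T])$. Together with (B), it gives, for almost every $t$ and uniformly in $\theta$,
$$\frac d{dt}\|h\|_s^2+c\|h\|_{s+1/2}^2\le C(1+\|f\|_{s+1/2}^2)\|h\|_s^2+C\|e\|_{s-1/2}^2 .$$
The function $\|f\|^2_{s+1/2}$ is integrable in time, so Gronwall's lemma bounds $h$ in $X_T^s$. The equation $\partial_th=A_\theta h+e$ then bounds $\partial_th$. Thus, uniformly in $\theta$,
$$\|h\|_{E_T^s}\le C\big(\|e\|_{L^2(0,T;H^{s-1/2})}+\|h(0)\|_s\big).$$
For $\theta=0$, the map $h\mapsto(e,h(0))$ is onto, since $\partial_th+\Lambda h=e$ is solved by the Fourier transform. By the method of continuity, it is an isomorphism for $\theta=1$ as well. ∎

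## 6. Proof of the theorem

In Steps 1–4, "solution" means a solution of (11) that is continuous in $H^s$ and $C^1$ in $H^{s-1}$.

**Step 1: uniqueness.** Let $f$ and $f+h$ be solutions on $[0,T]$ with $h(0)=0$. Then
$$\partial_th=\int_0^1D\Phi(f+\theta h)h\,d\theta,$$
and the functions $f(t)+\theta h(t)$ form a compact subset of $H^s$. Choose $s'$ with $\max(3/2,s-1/2)<s'<s$, and apply Lemma 5 with $(s',s)$ in place of $(s,q)$. By interpolation,
$$\frac d{dt}\|h\|_{s-1/2}^2\le-c\|h\|_s^2+C\|h\|_{s'}^2\le C\|h\|_{s-1/2}^2 .$$
Hence $h=0$.

**Step 2: existence.** The function $f_*(t)=e^{-t\Lambda}f_0$ belongs to $E^s_1$. Write $\Psi(f_*)=(e_*,f_0)$. By Corollary 6 and the inverse function theorem, the range of $\Psi$ contains a neighbourhood of $(e_*,f_0)$. For some $\delta>0$, it therefore contains $(\mathbf 1_{\{t>\delta\}}e_*,\tilde f_0)$ for all $\tilde f_0$ near $f_0$ in $H^s$.

A preimage solves (11) on $[0,\delta]$ with initial value $\tilde f_0$. On that interval it is $C^1$ in $H^{s-1}$ by (13). So solutions exist in $E^s_\delta$, with $\delta$ locally uniform in the initial value.

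With Step 1, this gives a unique maximal solution and the semigroup property. Moreover, this solution lies in $E^s_T$ for every $T<T_+$. Indeed, $f([0,T])$ is compact, so one $\delta$ works for all initial values $f(t)$ with $t\le T$.

**Step 3: dependence on the data, smoothing, and the limit.** Fix $\mu^+_*\ge0$, $f_{0*}\in H^s$ and $0<T<T_+(\mu^+_*,f_{0*})$. With two further real parameters $\alpha$ and $\beta$, consider
$$\partial_t\tilde f=\alpha\,\Phi(\mu^+,\tilde f)+\beta\tilde f',\qquad\tilde f(0)=f_0 .$$
At $(\alpha,\beta,\mu^+,f_0)=(1,0,\mu_*^+,f_{0*})$, Step 2 provides a solution in $E^s_T$. By (13), Corollary 6 and the implicit function theorem, there is a solution $\tilde f\in E^s_T$ for all nearby parameters, and it depends smoothly on them.

The function $\tilde f(t/\alpha,\,x-\beta t/\alpha)$ solves (11) on $[0,\alpha T]$. Hence $T_+(\mu^+,f_0)>\alpha T$, and by uniqueness
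$$\tilde f(t,x)=f(\alpha t;\mu^+,f_0)(x+\beta t).\tag{16}$$

First take $(\alpha,\beta)=(1,0)$. This shows that $\mathcal M$ is open. By (B), (11) and (13), it also shows that
$$(\mu^+,f_0)\mapsto(f,\partial_tf)\in C([0,T],H^s)\times C([0,T],H^{s-1})$$
is smooth near $(\mu_*^+,f_{0*})$. This completes (i) for equation (11). A smooth map is locally Lipschitz, so the case $\mu_*^+=0$ gives (iv).

Next evaluate (16) at $t=T$. It follows that
$$(t,y,\mu^+,f_0)\mapsto f(t;\mu^+,f_0)(\cdot+y)\in H^s$$
is smooth near $(T,0,\mu_*^+,f_{0*})$. Its $j$-th derivative in $y$ at $y=0$ is $\partial_x^jf(t;\mu^+,f_0)$. This derivative therefore lies in $H^s$ and depends smoothly on $(t,\mu^+,f_0)$. Since $j$ and $T$ are arbitrary, (ii) follows.

**Step 4: continuation.** Suppose that $T_+<\infty$ and that $f$ is bounded in $H^s$ on $[0,T_+)$. Lemmas 1 and 3(b) give, uniformly in $t$,
$$\|\partial_tf\|_0\le C\|u\|_0\le C\|L(ig)-\mathcal Hg\|_0\le C .$$
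So $f(t)$ converges in $L^2$ as $t\uparrow T_+$. Fix $s'\in(3/2,s)$. By interpolation, $f(t)$ also converges in $H^{s'}$.

The existence time in Step 2 is locally uniform. Hence $f$ extends beyond $T_+$ as a solution in $H^{s'}$. By (ii), applied with $s'$, the extension is smooth with values in $H^s$ for $t>0$. This contradicts maximality and proves (iii).

**Step 5: return to the fluid problem.** Every solution of (1)–(2) solves (11), by Proposition 4. Conversely, a solution of (11) has $f(t)\in H^3$ for $t>0$, by (ii). Proposition 4 then supplies unique velocity and pressure fields satisfying (1)–(3). The two problems therefore have the same solutions, and the theorem is proved. ∎
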